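\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\title[Bijections for oriented orthogonal matroids]{Basis--orientation bijections for oriented orthogonal matroids, and obstructions on three and seven elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ul}{\underline}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sign}{\operatorname{sign}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
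\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Backman, Baker and Yuen showed that acyclic signatures of a regular matroid give bijections between its bases and its circuit-cocircuit reversal classes, each class being represented by a unique compatible orientation. The bijection with compatible orientations has since been extended to oriented matroids, and the one with reversal classes to regular orthogonal matroids. We extend the former to all oriented orthogonal matroids, and we determine exactly which signatures give a bijection on every minor: it is necessary and sufficient that they do so on the minors with three or seven elements. The number seven is optimal. The minimal obstructions are a cyclically signed triple of parallel elements and certain codes over the Klein four-group, and we prove by a topological argument that these codes exist only in lengths $1$, $3$ and $7$.

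In the regular case three elements suffice, which gives a local criterion for making the bases a torsor for the Jacobian. For matroids we also prove converses to the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main bijection in the case of graphs}

Let $G$ be a connected finite graph. Choose a direction $\sigma(C)$ for every cycle $C$ and a direction $\sigma^*(D)$ for every bond $D$. A spanning tree $T$ then determines an orientation $\cO(T)$ of $G$: each edge outside $T$ follows its fundamental cycle, and each edge of $T$ follows its fundamental bond. Let $\cG(G)$ be the set of orientations modulo reversals of directed cycles and directed bonds \cite{Gioan}. This set is a torsor for the Jacobian group of $G$.

The signature $\sigma$ (or $\sigma^*$) is {\em acyclic} if no nontrivial nonnegative combination of the chosen vectors is zero. The main theorem of Backman, Baker and Yuen \cite[Theorem 1.2.2]{BBY} says that $T\mapsto[\cO(T)]$ is a bijection onto $\cG(G)$ when both signatures are acyclic, and that the same holds for every regular matroid.

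This paper asks which signatures give such bijections, and in what generality. For graphs there is a simple answer. Call a theta subgraph {\em cyclic} if its three cycles, directed by $\sigma$, sum to zero.

\begin{theorem}\label{thm:graphs}
Let $\sigma^*$ be acyclic and let $\sigma$ be arbitrary. Then $T\mapsto[\cO(T)]$ is a bijection onto $\cG(G)$ if and only if no theta subgraph is cyclic.
\end{theorem}

The ``if'' part is known \cite{Ding,BSY}. A theta subgraph contracts to three parallel edges, so the condition concerns minors with three elements. Our main theorem treats a much larger class of objects, in which there is exactly one further size of minimal obstruction.

\subsection{Generalization to oriented orthogonal matroids}

Orthogonal matroids (even delta-matroids) generalize matroids in the way that spanning quasi-trees of ribbon graphs generalize spanning trees of plane graphs. The definitions are recalled in \S\ref{sec:background}. Briefly, an oriented orthogonal matroid $M$ on $E$ has a set $\cB(M)$ of bases, each containing one element from every pair $\{e,e^*\}$ with $e\in E$. It has signed circuits $C\in\{0,\pm1\}^{E\cup E^*}$, with supports $\ul C$, and a fundamental circuit $C(B,x)$ for every basis $B$ and $x\notin B$. We say that $M$ has $|E|$ elements. We do not assume that $M$ is representable over any field.

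An {\em orientation} is a function $\cO:E\to\{\pm1\}$, extended by $\cO(e^*)=\cO(e)$. A signed circuit {\em conforms} to $\cO$ if it agrees with $\cO$ on its support. A {\em signature} $\sigma$ picks one of the two signed circuits on each support. We call that one {\em chosen} and its negative {\em rejected}. An orientation is {\em compatible} if no rejected circuit conforms to it, and $\cX(M)=\cX(M;\sigma)$ denotes the set of compatible orientations. Define $\hat\beta:B\mapsto\cO(B)$ by
\[
\cO(B)(x)=\sigma(C(B,x))(x)\qquad(x\notin B).
\]
A {\em conflict} is a pair $(B,C)$ in which $B$ is a basis and $C$ is a rejected circuit that agrees with $\cO(B)$ on $\ul C\setminus B$. Its {\em order} is $|\ul C\setminus B|$, which is always at least $2$.

\begin{theorem}\label{thm:main}
Let $\sigma$ be any signature of an oriented orthogonal matroid $M$. The following are equivalent.
\begin{enumerate}
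\item The map $\hat\beta$ is a bijection from bases to compatible orientations, for $M$ and for all of its minors.
\item The map $\hat\beta$ is such a bijection for every minor with $3$ or $7$ elements.
\item There is no conflict of order $2$, $3$ or $7$.
\item There is no conflict.
\end{enumerate}
\end{theorem}

Every $M$ has signatures with these properties (Example~\ref{ex:lex}). The list of orders cannot be shortened.

\begin{theorem}\label{thm:sharp}
For each $k\in\{2,3,7\}$ there is a pair $(M,\sigma)$ whose conflicts all have order $k$ and for which $\hat\beta$ does not map $\cB(M)$ into $\cX(M)$. For $k=7$ one can take $M$ to have seven elements, with $\hat\beta$ bijective on every proper minor.
\end{theorem}

An oriented matroid is a special case, in which a signature is a pair $(\sigma,\sigma^*)$. Here the quantification over minors can be dropped.

\begin{theorem}\label{thm:matroids}
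Let $M$ be an oriented matroid with arbitrary signatures $\sigma,\sigma^*$. Then $\hat\beta$ is a bijection from $\cB(M)$ to $\cX(M)$ if and only if $|\cX(M)|=|\cB(M)|$, if and only if there is no conflict of order $2$.
\end{theorem}

\subsection{Regular representations and Jacobians}

Suppose that $M$ is regular, as it is when it comes from a regular matroid or an orientable ribbon graph. Let $\cG(M)$ be the set of orientations modulo reversals of conforming circuits. Baker, Ding and Kim \cite{BDK} proved that $\cG(M)$ is canonically a torsor for a group $\Jac(M)$ of order $|\cB(M)|$.

\begin{theorem}\label{thm:regular}
Let $M$ be a regular oriented orthogonal matroid, and suppose that $\sigma$ has no conflict of order $2$ or $3$. (This holds whenever no three or four chosen circuits sum to zero.) Then $\beta:B\mapsto[\cO(B)]$ is a bijection from $\cB(M)$ to $\cG(M)$, and so it makes $\cB(M)$ a torsor for $\Jac(M)$.
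\end{theorem}

For regular matroids we prove the following converse, which contains Theorem~\ref{thm:graphs}.

\begin{theorem}\label{thm:converse}
Let $M$ be a regular matroid and let $\sigma^*$ be a cocircuit signature without conflicts, for instance an acyclic one. Then $\beta:\cB(M)\to\cG(M)$ is a bijection if and only if the circuit signature $\sigma$ has no conflict of order $2$.
\end{theorem}

The hypothesis on $\sigma^*$ cannot be removed, since conflicts of $\sigma$ and of $\sigma^*$ can compensate for each other (Example~\ref{ex:exotic}). We do not classify the pairs for which this happens.

\subsection{Brief overview of the proof}

In \S\ref{sec:bijection} we compare the number of preimages of an orientation with the indicator function of $\cX(M)$. Under an inductive hypothesis, their difference changes sign whenever one element is reoriented. It therefore vanishes identically or equals $\pm1$ everywhere. The first alternative is the desired bijection. In the second, the chosen circuits form a code with $2^{n-1}$ words of length $n$ over the Klein four-group, in which the quotient of any two words contains all three nonidentity elements.

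In \S\ref{sec:codes} we construct such codes for $n=3$ and $n=7$. From any such code we then build a nowhere zero map to $\RR^{n+1}$, odd in each variable, on the $(n+4)$-skeleton of $S^n\times S^n$. Multiplication in a real division algebra would give a map of this kind on the whole product. The skeleton is large enough to force the same conclusion, namely $n+1\in\{2,4,8\}$. Reversal classes are treated in \S\ref{sec:regular}.

\subsection{Related literature}

Three earlier extensions of \cite{BBY} are closest to ours. Ding \cite{Ding} introduced {\em triangulating} signatures of regular matroids and proved that they give bijections. Condition (4) of Theorem~\ref{thm:main} is his definition, transferred to our setting. He also treats dissecting atlases, which need not come from signatures and are not covered here.

Backman, Santos and Yuen \cite{BSY} used oriented matroid programming to prove that $\hat\beta$ is a bijection for any oriented matroid with signatures coming from a generic lifting and extension. By Las Vergnas's three-element criterion \cite[Theorem 7.1.8]{BLSWZ}, these are the signatures with no conflict of order $2$, so that implication of Theorem~\ref{thm:matroids} is theirs. Their converse tests $\sigma$ against all lexicographic $\sigma^*$, whereas Theorem~\ref{thm:matroids} uses a single pair.

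Baker, Ding and Kim \cite{BDK} obtained the bijection for acyclic signatures of regular orthogonal matroids, by way of a sufficient condition on all pairs of bases. Theorem~\ref{thm:main} removes regularity, and Theorem~\ref{thm:regular} replaces acyclicity by a local condition. Theorem~\ref{thm:sharp} shows that Las Vergnas's criterion does not carry over unchanged to orthogonal matroids.

Our counting argument resembles the inductive proof of the Sauer--Shelah lemma, and the parity of minimal obstructions parallels a result of Bosshard and G\"artner \cite{BG} on pseudo unique sink orientations. The construction in \S\ref{sec:oddmap} is motivated by the relation between codes and cube tilings, as in \cite{LS}. The argument in \S\ref{sec:steenrod} follows Hopf \cite{Hopf} in its first step. Its second step is a version of the use of Steenrod squares by Baum and Browder \cite{BB} to obstruct immersions of projective spaces.

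\section{Background}\label{sec:background}

\subsection{Oriented orthogonal matroids}

We follow \cite[\S2]{BDK} and \cite{JK}. Let $E^*$ be a disjoint copy of the finite set $E$, and put $e^{**}=e$. A {\em transversal} is a subset of $E\cup E^*$ containing exactly one element of each pair $\{e,e^*\}$. An {\em orthogonal matroid} is a nonempty family of transversals, called {\em bases}, such that for all bases $B,B'$ and $x\in B\setminus B'$ there is $y\in B\setminus B'$, $y\ne x$, for which $B\triangle\{x,x^*,y,y^*\}$ is a basis. A subset of a transversal is {\em independent} if it lies in a basis, and is a {\em circuit} if it is minimally dependent. We use the following standard facts.
\begin{itemize}
\item The parity of $|B\cap E|$ is the same for all bases $B$.
\item The circuits contained in a given transversal are the circuits of a matroid on that transversal.
\item For a basis $B$ and $x\notin B$, the transversal $B\triangle\{x,x^*\}$ contains a unique circuit $C(B,x)$, and $x\in C(B,x)$. Every circuit has this form.
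\end{itemize}

An {\em oriented} orthogonal matroid has, on each circuit, two opposite $\{0,\pm1\}$-vectors with that support, called {\em signed circuits}. They satisfy {\em orthogonality}: for signed circuits $C,D$, the products $C(x)D(x^*)$, $x\in E\cup E^*$, either all vanish or include both signs. It is {\em regular} if moreover $\langle C,D\rangle:=\sum_xC(x)D(x^*)=0$ for all $C,D$.

An oriented matroid on $E$ gives an example with bases $B\cup(E\setminus B)^*$. The signed circuits are those of the matroid, placed on $E$, together with its signed cocircuits, placed on $E^*$. In this case $\hat\beta$ is the map of \cite{BBY}, and regular matroids give regular examples.

\subsection{Minors and signatures}

For an independent set $I$, the {\em minor} $M|I$ lives on the pairs disjoint from $I$, and its bases are the sets $B\setminus I$ with $I\subseteq B\in\cB(M)$. It is {\em proper} if $I\neq\emptyset$. Its fundamental circuits are the sets $C(B,x)\setminus I$ with $B\supseteq I$ and $x\notin B\cup I^*$. Hence each circuit of $M|I$ is the restriction of a unique circuit of $M$ avoiding $I^*$, which we call its {\em lift}. Signed circuits and signatures pass to $M|I$ through lifts. Orthogonality and regularity are preserved, and $\cO(B\setminus I)$ is the restriction of $\cO(B)$.

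Consequently, the conflicts of $M|I$ correspond to those conflicts $(B,C)$ of $M$ for which $B\supseteq I$ and $\ul C$ is a lift. This correspondence preserves order.

We need the Farkas lemma of \cite[\S2.3]{BDK}, whose proof is short.

\begin{lemma}\label{lem:farkas}
For every orientation $\cO$ and $e\in E$, some signed circuit conforming to $\cO$ meets $\{e,e^*\}$.
\end{lemma}

\begin{proof}
If $|E|=1$, then $\{e\}$ or $\{e^*\}$ is a circuit. Otherwise take $f\in E\setminus e$. For each independent $x\in\{f,f^*\}$, induction in $M|x$ gives a signed circuit $C_x$ that meets $\{e,e^*\}$, avoids $x^*$, and agrees with $\cO$ on its support except possibly at $x$. If $\{x^*\}$ is a circuit, orthogonality gives $C_x(x)=0$. If both $f$ and $f^*$ are independent, orthogonality rules out $C_f(f)=C_{f^*}(f^*)=-\cO(f)$. In either case some $C_x$ conforms to $\cO$.
\end{proof}

\begin{example}\label{ex:lex}
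Order $E\cup E^*$, and choose each signed circuit to be positive on its least element. This signature has no conflict. Suppose that $(B,-C)$ is one, and put $D_x=\sigma(C(B,x))$ for $x\in\ul C\setminus B$, so that $D_x(x)=-C(x)$. Let $z$ be the least element occurring in $C$ or in some $D_x$. The numbers $C(z)$ and $D_x(z)$ are nonnegative and not all zero, which forces $z\in B$. Let $F$ be the signed circuit on $C(B,z^*)$ with $F(z^*)=1$. Orthogonality of $D_x$ and $F$ gives $C(x)F(x^*)=D_x(z)$. Thus the products $C(y)F(y^*)$ are nonnegative and not all zero, a contradiction.
\end{example}

\section{Conflicts and the main combinatorial bijection}\label{sec:bijection}

In this section $M$ is an oriented orthogonal matroid with $n$ elements, and $\sigma$ is an arbitrary signature.

\subsection{Counting compatible orientations}

Fix $e\in E$ and an orientation $\cO'$ of $E\setminus e$. Let $\cO^+,\cO^-$ be its two extensions to $E$, and put
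\[
\ell=|\{\cO^+,\cO^-\}\cap\cX(M)|,\qquad
k=|\{x\in\{e,e^*\}:\cO'\in\cX(M|x)\}|.
\]
Here $\cX(M|x)$ and $\cB(M|x)$ are taken to be empty if $\{x\}$ is a circuit. Let $\mathcal R$ be the set of rejected circuits that conform to $\cO^+$ or to $\cO^-$.

\begin{lemma}\label{lem:count}
We have $\ell\le k$. Consequently $|\cX(M)|\le|\cB(M)|$, and if equality holds for $M$ then it holds for all its minors.
\end{lemma}

\begin{proof}
If $\cO'\notin\cX(M|x)$, then some member of $\mathcal R$ avoids $x^*$: it is either a lift or the rejected circuit on $\{x\}$. So $k\le1$ implies $\ell\le1$. If $k=0$, take $C,D\in\mathcal R$ avoiding $e^*$ and $e$, respectively. Were $\cO^\epsilon$ compatible, we would have $C(e)=D(e^*)=-\epsilon$, contrary to orthogonality. So $\ell=0$.

Summing over $\cO'$ gives $|\cX(M)|\le|\cX(M|e)|+|\cX(M|e^*)|$. Bases satisfy the same relation with equality. The remaining assertions follow by induction, both counts being $1$ when $E=\emptyset$.
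\end{proof}

\subsection{Bijectivity}

\begin{lemma}\label{lem:dichotomy}
Suppose that $n\ge1$, that $\hat\beta$ is a bijection onto the compatible orientations for every proper minor, and that every conflict $(B,C)$ of $M$ has $\ul C=B^*$. Then either $\hat\beta$ is a bijection from $\cB(M)$ to $\cX(M)$, or $M$ has $2^{n-1}$ bases and each of them belongs to a conflict.
\end{lemma}

\begin{proof}
We first show that $\ell=k$ for all $e$ and $\cO'$. Suppose that $\cO'\in\cX(M|x)$. Then there is a basis $B\ni x$ with $\cO(B)\in\{\cO^+,\cO^-\}$. Every member of $\mathcal R$ contains $x^*$, since otherwise it would form a conflict with $B$ and have support different from $B^*$. If $k=2$, it follows that $\mathcal R=\emptyset$ and $\ell=2$.

If $k=1$ and $\ell=0$, choose $D^\pm\in\mathcal R$ conforming to $\cO^\pm$. Both contain $x^*$, with opposite signs. One of them forms a conflict with $B$, so its support is $B^*$. All products $D^+(y)D^-(y^*)$ are nonnegative, so they vanish, and the other support also lies in $B^*$. Hence $D^-=-D^+$, which is impossible since both are rejected. With Lemma~\ref{lem:count}, this proves $\ell=k$.

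Now set $h(\cO)=|\hat\beta^{-1}(\cO)|-\mathbf 1_{\cX(M)}(\cO)$. By the hypothesis on minors, $\cO^+$ and $\cO^-$ have $k$ preimages in total. Thus $h(\cO^+)+h(\cO^-)=k-\ell=0$, and
\[
h(\cO)=c\prod_{e\in E}\cO(e)
\]
for an integer $c$. Since $h\ge-1$, we have $|c|\le1$. If $c=0$, then $\hat\beta$ is a bijection onto $\cX(M)$.

Otherwise, each of the $2^{n-1}$ orientations with $h=1$ has a preimage. By parity there are at most $2^{n-1}$ bases. So these orientations have one preimage each, they account for all bases, and they are incompatible. A rejected circuit conforming to $\cO(B)$ forms a conflict with $B$.
\end{proof}

\begin{proposition}\label{prop:bijection}
If $\sigma$ has no conflict, then $\hat\beta$ is a bijection from $\cB(M)$ to $\cX(M)$.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial. No minor has a conflict, so the result follows by induction from Lemma~\ref{lem:dichotomy}.
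\end{proof}

\subsection{Critical signatures}

Call $(M,\sigma)$ {\em critical} if it has a conflict but none of its proper minors does.

\begin{lemma}\label{lem:disjoint}
If $(M,\sigma)$ is critical and $(B,C)$ is a conflict, then $\ul C\subseteq B^*$. In particular $\cO(B)\notin\cX(M)$.
\end{lemma}

\begin{proof}
If $z\in\ul C\cap B$, then $\ul C\setminus z$ is a circuit of $M|z$, and the conflict descends to $M|z$.
\end{proof}

A {\em rainbow code} of length $n$ is a set of $2^{n-1}$ {\em words} $(t,s)\in\{\pm1\}^n\times\{\pm1\}^n$ such that, for any two distinct words $(t,s)$ and $(t',s')$, the pair $(t_it_i',s_is_i')$ takes each of the values
\begin{equation}\label{eq:values}
(-1,1),\qquad(-1,-1),\qquad(1,-1)
\end{equation}
for some $i$. With $E=\{1,\dots,n\}$, we identify a word with the signed vector whose support is the transversal $T=\{i:t_i=1\}\cup\{i^*:t_i=-1\}$ and whose signs are given by $s$.

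\begin{proposition}\label{prop:fromcode}
A rainbow code of odd length $n\ge3$ is the set of chosen circuits of a critical pair $(M,\sigma)$ whose conflicts all have order $n$.
\end{proposition}

\begin{proof}
The $2^{n-1}$ vectors $t$ are distinct and pairwise nonadjacent in the $n$-cube, so they form a parity class. The transversals of the other parity are the bases of an orthogonal matroid, whose circuits are the supports $T$ of the words. The first two values in \eqref{eq:values} give orthogonality.

As $n$ is odd, the bases are the sets $T^*$. Let $(t,s)$ be the word on $T$. For $x\in T$, the circuit $C(T^*,x)$ meets $T$ only in $x$, so the third value in \eqref{eq:values} gives $\cO(T^*)=-s$. Thus $(T^*,-\sigma(T))$ is a conflict. For a circuit $T'\ne T$, the pair $(T^*,-\sigma(T'))$ is a conflict exactly when $\sigma(T)$ and $\sigma(T')$ agree on $T\cap T'$, and the third value excludes this. So all conflicts have order $n$, and proper minors have none.
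\end{proof}

\begin{proposition}\label{prop:critical}
If $(M,\sigma)$ is critical, then one of the following holds.
\begin{enumerate}
\item[(a)] We have $n=3$, there is a conflict of order $2$, and $|\cX(M)|<|\cB(M)|$.
\item[(b)] The chosen circuits form a rainbow code of odd length $n\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that every conflict has $\ul C=B^*$. By Proposition~\ref{prop:bijection} and Lemmas~\ref{lem:dichotomy} and~\ref{lem:disjoint}, the bases form a full parity class, and $(B,-\sigma(B^*))$ is a conflict for every basis $B$. So the circuits are the transversals of the other parity, and $n$ is odd and at least $3$. For distinct circuits $T,T'$, orthogonality supplies the first two values in \eqref{eq:values}. The third occurs because $(T^*,-\sigma(T))$ is a conflict and $(T^*,-\sigma(T'))$ is not. This is case (b).

Otherwise, by Lemma~\ref{lem:disjoint}, there are a conflict $(B,C)$ and an element $z\in B$ with $z,z^*\notin\ul C$. By criticality $\ul C$ is not a circuit of $M|z$, so a proper subset of $\ul C$ becomes dependent when $z$ is added. Hence $U=\ul C\cup z$ has nullity $2$. Extend $z$ to a maximal independent subset of $U$, and extend that to a basis $B_1$. Put $I=B_1\setminus(\ul C\cup\ul C^*)$. The transversal $\ul C\cup I$ has only two elements outside $B_1$. So it too has nullity $2$, and all its circuits lie in $U$.

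We claim that each $x\in\ul C$ lies in a chosen circuit $D$ with $z\in\ul D\subseteq U$ that agrees with $C$ on $\ul D\setminus z$. Apply Lemma~\ref{lem:farkas} in $M|I$ to the orientation given by the signs of $C$ and to the pair $\{x,x^*\}$, and let $D$ be the lift of the resulting circuit. Orthogonality with $C$ shows that $D$ avoids $\ul C^*$. Thus $x\in\ul D\subseteq\ul C\cup I$, and so $\ul D\subseteq U$. Since $\ul C$ is not a circuit of $M|I$, we have $\ul D\ne\ul C$, whence $z\in\ul D$. If $D$ were rejected, $(B,D)$ would be a conflict violating Lemma~\ref{lem:disjoint}. This proves the claim.

No such $D$ contains all of $\ul C$, so there are two of them, $D_1$ and $D_2$, with different supports. Take $x_1\in\ul{D_1}\setminus\ul{D_2}$ and $x_2\in\ul{D_2}\setminus\ul{D_1}$. The set $U\setminus\{x_1,x_2\}$ is independent; extend it to a basis $B_2$. Then $D_j=\sigma(C(B_2,x_j))$, so $(B_2,C)$ is a conflict of order $2$. Lemma~\ref{lem:disjoint} gives $\ul C=\{x_1,x_2\}$, and hence $\ul{D_j}=\{x_j,z\}$. Let $I'=B_2\setminus\{x_1^*,x_2^*,z\}$. Each $I'\cup x_j$ is independent, since it does not contain $C(B_2,x_j)$. So the conflict descends to $M|I'$, and therefore $n=3$.

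Finally, let $F$ be the signed circuit on $C(B_2,z^*)$ with $F(z^*)=1$. Orthogonality with $D_j$ gives $D_j(z)=-C(x_j)F(x_j^*)$, and orthogonality with $C$ then gives $D_1(z)=-D_2(z)$. The rejected circuits $C,-D_1,-D_2$ thus conform to three disjoint pairs of orientations, and $|\cX(M)|\le2$. Each of $x_1,x_2,z$ lies in a basis and no two lie in the same one, so $|\cB(M)|\ge3$.
\end{proof}

\section{Rainbow codes and maps that are odd in each variable}\label{sec:codes}

The goal of this section is the following result, from which we will deduce the main theorem.

\subsection{Codes of lengths three and seven}

\begin{theorem}\label{thm:codes}
A rainbow code of length $n\ge1$ exists if and only if $n\in\{1,3,7\}$.
\end{theorem}

\begin{proof}[Proof of existence]
We write the group $\{\pm1\}$ additively, as $\FF_2$. The requirement is then that the difference of two distinct words takes all three nonzero values $a,b,c$ of $\FF_2^2$. For $n=1$ take any word, and for $n=3$ take $000$, $abc$, $bca$, $cab$.

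For $n=7$, index the coordinates by $\FF_8^\times$ and fix $\alpha\in\FF_8\setminus\FF_2$. For $h\in\FF_8$ let $\ell_h(x)=\Tr(hx)$. For $k\in\FF_8^\times$ let $t_k$ and $s_k$ be the indicator vectors of $\{k\alpha,k(1+\alpha)\}$ and $\{k,k(1+\alpha)\}$, and put $t_0=s_0=0$. All these vectors have even weight. The $64$ words are
\[
(\ell_h+t_k,\ \ell_{\alpha h}+s_k),\qquad h,k\in\FF_8.
\]
The difference of two words with different indices has the form
\[
(t,s)=(\ell_h+t_k+t_l,\ \ell_{\alpha h}+s_k+s_l).
\]
If $k=l$, then $h\neq0$. The linear forms $\ell_h,\ell_{\alpha h}$ are independent, so all nonzero values occur.

Suppose that $k\ne l$. For the dot product over $\FF_2$ we have
\[
\ell_h\cdot\ell_{\alpha h}=0,\qquad t_k\cdot\ell_{\alpha h}=\Tr(\alpha hk)=\ell_h\cdot s_k,
\]
and likewise for $l$. Hence $t\cdot s=(t_k+t_l)\cdot(s_k+s_l)$. Now $t_k\cdot s_k=1$ for $k\ne0$. If $k$ and $l$ are both nonzero, then $k\{1,\alpha,1+\alpha\}$ and $l\{1,\alpha,1+\alpha\}$ are distinct lines of the Fano plane $\FF_8^\times$. At their one common point, $(t_k,s_k)$ and $(t_l,s_l)$ take different nonzero values, so $t_k\cdot s_l+t_l\cdot s_k=1$. In all cases $t\cdot s=1$. Thus the value $(1,1)$ occurs an odd number of times. Since $t$ and $s$ have even weight, so do $(1,0)$ and $(0,1)$.
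\end{proof}

Nonexistence in other lengths follows from Propositions~\ref{prop:map} and~\ref{prop:topology} below.

\subsection{The map associated to a code}\label{sec:oddmap}

Put $N=n+1$. Let $S$ be the boundary of $[-1,1]^N$ with its cubical cell structure, and let $Y$ be the $(N+3)$-skeleton of $S\times S$. A map $F$ on $Y$ is {\em bi-odd} if $F(-x,y)=F(x,-y)=-F(x,y)$.

\begin{proposition}\label{prop:map}
If there is a rainbow code of length $N-1$, then there is a continuous bi-odd map $Y\to\RR^N\setminus\{0\}$.
\end{proposition}

\begin{proof}
We return to multiplicative notation. Call $g=(g_1,g_2)\in\{\pm1\}^2$ a {\em letter} of {\em type} $g_1g_2$. The two letters of a given type are {\em opposite}. A word $c=(t,s)$ has letters $c_i=(t_i,s_i)$ and type vector $r(c)=(t_is_i)_i$.

\medskip

{\em Step 1: the extended code.} Append the letter $(1,1)$ to each word, and close the resulting set under $t\mapsto-t$ and $s\mapsto-s$. This gives a set $\cK$ of $2^N$ words of length $N$, in orbits of size four. The quotient of two words from different orbits takes all four values, so such words are opposite in some coordinate. Two distinct words in one orbit differ in every $t_i$ or in every $s_i$. Hence the following map is injective, and therefore bijective, for each nonempty proper subset $A$ of $\{1,\dots,N\}$:
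\begin{equation}\label{eq:projection}
\cK\to\{\pm1\}^N,\qquad(t,s)\mapsto\big((t_i)_{i\in A},(s_i)_{i\notin A}\big).
\end{equation}

\medskip

{\em Step 2: weights.} Let $\kappa(u)=\min(1,\max(0,u+\frac12))$, so that $\kappa(u)+\kappa(-u)=1$. For $(x,y)\in S\times S$ define
\[
\lambda_i(g)=\kappa(g_1x_i+g_2y_i),\qquad\lambda(c)=\prod_i\lambda_i(c_i),\qquad\rho=\sum_{c\in\cK}\lambda(c)\,r(c).
\]
The map $\rho$ is continuous and bi-odd.

At each coordinate $i$, select one letter of each type at random, with probabilities $\lambda_i$, making all $2N$ choices independently. Then $\lambda(c)$ is the probability that all letters of $c$ are selected, in which case we say that $c$ is selected. The two letters selected at $i$ are either the two with a certain value of $t_i$ or the two with a certain value of $s_i$. Let $A$ be the set of coordinates of the first kind. If $A$ is nonempty and proper, exactly one word of $\cK$ is selected, by \eqref{eq:projection}. Otherwise the selected words are closed under $t\mapsto-t$ or under $s\mapsto-s$, and their type vectors cancel. Therefore $|\rho_i|\le1$.

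Suppose that $|x_iy_i|\le\frac12$ for all $i$. At a coordinate with $|x_i|=1$, the selected letters are surely those with $t_i=x_i$. At a coordinate with $|y_j|=1$, they are surely those with $s_j=y_j$. Coordinates of both kinds exist. So in this case exactly one word is selected with probability one, and $\sum_c\lambda(c)=1$. Moreover, $(t,s)$ cannot have positive weight together with $(-t,s)$ or $(t,-s)$. Hence any two words of positive weight are opposite in some coordinate.

\medskip

{\em Step 3: the zeros of an auxiliary map.} Define $f_i(x,y)=x_iy_i-\frac12\rho_i(x,y)$, and suppose that $f$ vanishes at $(x,y)\in Y$. We show that the set $W$ of words of positive weight has just one element.

We have $|x_iy_i|\le\frac12$ for all $i$, so the last paragraph of Step 2 applies. Let $J=\{i:|x_i|<1,\ |y_i|<1\}$. The open cell containing $(x,y)$ has dimension $N+|J|$, so $|J|\le3$. Outside $J$, all the weights $\lambda_i(g)$ are $0$ or $1$. For a letter $g$ of type $\epsilon$ we have $(g_1x_i+g_2y_i)^2\ge4\epsilon x_iy_i=2\epsilon\rho_i$. Consequently
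\begin{equation}\label{eq:forced}
\epsilon\rho_i\ge\tfrac12\quad\Longrightarrow\quad\lambda_i(g)\in\{0,1\}\text{ for both letters $g$ of type }\epsilon.
\end{equation}
Let $J'$ be the set of $i\in J$ at which words of $W$ have both types. If two words of $W$ are opposite at $i$, then their letters there have weights in $(0,1)$, and \eqref{eq:forced} shows that $i\in J'$.

Suppose that $|W|\ge2$. Then $J'\ne\emptyset$, and $R=\{r(c)|_{J'}:c\in W\}$ has no constant coordinate. It has no antipodal pair either, because opposite letters have the same type. This is impossible for $|J'|\le2$, so we may write $J'=J=\{1,2,3\}$. The maximal antipode-free vertex sets of the $3$-cube are the six facets, the two parity classes, and the eight sets consisting of a vertex and its neighbors. So either $R$ is a parity class, or $R$ consists of the three neighbors of a vertex $v$, possibly together with $v$. In both cases we use the fact that two words of $W$ whose types on $J$ agree in just one coordinate must be opposite there.

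Let $R$ be a parity class. At each coordinate of $J$, two words with the same types on $J$ are opposite to a common third word. They therefore agree on $J$, and so they are equal. Thus $|W|=4$. The six pairs of words show that all twelve weights $\lambda_i(g)$ with $i\in J$ lie in $(0,1)$. So $64$ outcomes of the selection have positive probability. Each word of $W$ is selected in only $8$ of them, although every such outcome selects a word of $W$. This is a contradiction.

In the other case, let $W_i\ne\emptyset$ be the set of words of $W$ with type $-v_i$ at $i$, and let $\nu_i$ be its total weight. Read indices modulo $3$. Every word of $W_{k+1}$ is opposite at $k$ to every word of $W_{k+2}$. So there is a letter $g^k$ of type $v_k$ such that these words have the letters $g^k$ and $-g^k$ at $k$, respectively. Put $q_k=\lambda_k(g^k)\in(0,1)$. Since $\nu_i$ is the probability that the selected word lies in $W_i$, we have $\nu_i\le q_{i-1}(1-q_{i-2})$. Therefore
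\[
\nu_1\nu_2\nu_3\le\prod_kq_k(1-q_k)\le4^{-3}.
\]
So $\nu_k\le\frac14$ for some $k$, and $v_k\rho_k=1-2\nu_k\ge\frac12$. By \eqref{eq:forced} this contradicts $0<q_k<1$.

Thus $W=\{c\}$, with $\lambda(c)=1$ and $\rho=r(c)$. It follows that $|x_iy_i|=\frac12$ for all $i$ and that $(\sign x,\sign y)=c$.

\medskip

{\em Step 4: removing the zeros.} Let $\mu=\min_i|x_iy_i|$. For $c\in\cK$, let $\Omega_c\subseteq Y$ be the open set on which $(\sign x,\sign y)=c$ and $\mu>\frac14$. Put
\[
F=f-8(\mu-\tfrac14)\,r(c)\quad\text{on }\Omega_c,
\]
and $F=f$ outside these sets. Then $F$ is continuous and bi-odd, and by Step 3 any zero of $F$ lies in some $\Omega_c$.

On $\Omega_c$ we have $\lambda_i(c_i)=1$ and $\lambda_i(-c_i)=0$ for all $i$. So only words in the orbit of $c$ have positive weight, and $\rho=\theta\,r(c)$ with $|\theta|\le1$. At a zero of $F$, all the numbers $|x_iy_i|$ equal $\frac\theta2+8(\mu-\frac14)$, and hence they all equal $\mu$. This gives $7\mu=2-\frac\theta2\le\frac52$, so $\mu<\frac12$. But then the weights sum to $1$ by Step 2, so $\theta=1$ and $\mu=\frac3{14}<\frac14$, a contradiction.
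\end{proof}

\subsection{Steenrod squares}\label{sec:steenrod}

We use standard properties of characteristic classes \cite{MS}. Coefficients are in $\FF_2$ unless stated otherwise.

\begin{proposition}\label{prop:topology}
If $N\ge2$ and there is a continuous bi-odd map $Y\to\RR^N\setminus\{0\}$, then $N\in\{2,4,8\}$.
\end{proposition}

\begin{proof}
The quotient $\overline Y$ of $Y$ by the two sign changes is the $(N+3)$-skeleton of $P=\mathbb{RP}^{N-1}\times\mathbb{RP}^{N-1}$. Restriction from $H^*(P)=\FF_2[a,b]/(a^N,b^N)$ to $H^*(\overline Y)$ is bijective in degrees below $N+3$ and injective in degree $N+3$. The given map is a nowhere zero section over $\overline Y$ of $(\gamma_1\otimes\gamma_2)^{\oplus N}$, where $\gamma_1,\gamma_2$ are the tautological line bundles. So the top Stiefel--Whitney class $(a+b)^N$ vanishes in $H^*(P)$. Thus $\binom Ni$ is even for $0<i<N$, and $N$ is a power of two.

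Suppose that $N=2m$ with $m\ge8$. Let $Z=\mathbb{CP}^{m-1}\times\mathbb{CP}^{m-1}$, with tautological bundles $L_1,L_2$ and first Chern classes $z_1,z_2$. Put $\xi=(L_1\otimes L_2)^{\oplus m}$, with disk bundle $D\xi$ and sphere bundle $\pi:S\xi\to Z$. The natural map $P\to Z$ pulls $\xi$ back to $(\gamma_1\otimes\gamma_2)^{\oplus N}$, and it pulls $z_1,z_2$ back to $a^2,b^2$ modulo $2$.

For $0<i<m$ the coefficient $\binom mi$ is even, and it is divisible by $4$ exactly when $i\ne m/2$. So the integral Euler class of $\xi$ is $(z_1+z_2)^m=2\eta$, with $\eta\equiv z_1^{m/2}z_2^{m/2}\pmod2$. Since $2\pi^*\eta=0$, the class $\pi^*\eta$ is the integral Bockstein of some $u\in H^{N-1}(S\xi)$. Hence $\Sq^1u=\pi^*(z_1^{m/2}z_2^{m/2})$.

As $Z$ has no odd cohomology, the coboundary $\delta:H^j(S\xi)\to H^{j+1}(D\xi,S\xi)$ is injective for odd $j$. It commutes with Steenrod squares, and $\delta u$ is a scalar multiple of the Thom class. All positive squares of the Thom class vanish, because $w(\xi)=(1+z_1+z_2)^m=1$. Therefore $\Sq^2u=\Sq^4u=0$.

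The section gives a map $\overline Y\to S\xi$ over $Z$. Pulling back $u$, we obtain a class $p=\sum_{i=0}^{N-1}p_ia^ib^{N-1-i}\in H^{N-1}(P)$ with
\[
\Sq^1p=a^mb^m,\qquad\Sq^2p=0,\qquad\Sq^4p=0.
\]
Let $k\in\{1,2,4\}$. If $i+j=N-1$, then $i$ and $j$ have complementary binary digits. By the Cartan formula and Lucas's theorem, $\Sq^k(a^ib^j)$ equals $a^{i+k}b^j$ if $k$ occurs in the binary expansion of $i$, and equals $a^ib^{j+k}$ otherwise. So if $k\le i<N$ and $k$ does not occur in $i$, the nonzero monomial $a^ib^{N-1-i+k}$ has coefficient $p_i+p_{i-k}$ in $\Sq^kp$. Since $8$ divides $m$, we may take
\[
(k,i)=(1,m),\ (2,m+1),\ (4,m+1),\ (1,m-2),\ (2,m).
\]
The first choice gives $p_{m-1}\ne p_m$. The other four give
\[
p_{m-1}=p_{m+1}=p_{m-3}=p_{m-2}=p_m,
\]
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:codes}.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
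Condition (4) passes to minors, so it implies (1) by Proposition~\ref{prop:bijection}. Clearly (1) implies (2), and (4) implies (3). If (4) fails, then $M$ has a critical minor. By Proposition~\ref{prop:critical} and Theorem~\ref{thm:codes}, this minor has $3$ or $7$ elements and a conflict of order $2$, $3$ or $7$. The conflict lifts to $M$, so (3) fails. By Lemma~\ref{lem:disjoint}, (2) fails as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $k=2$, take three parallel edges with chosen cycles $e_1-e_2$, $e_2-e_3$, $e_3-e_1$ and either direction of the bond. This pair is critical and has only conflicts of order $2$. For $k=3$ and $k=7$, apply Proposition~\ref{prop:fromcode} to the codes of Theorem~\ref{thm:codes}. In each case Lemma~\ref{lem:disjoint} gives an incompatible $\cO(B)$, and Proposition~\ref{prop:bijection} applies to all proper minors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroids}]
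In a minor of a matroid, all bases have the same number of unstarred elements, which excludes case (b) of Proposition~\ref{prop:critical}. So if $M$ has any conflict, it has a critical minor as in case (a). It then has a conflict of order $2$, and $|\cX(M)|<|\cB(M)|$ by Lemma~\ref{lem:count}. If $M$ has no conflict, Proposition~\ref{prop:bijection} applies.
\end{proof}

\section{The circuit reversal system in the regular case}\label{sec:regular}

\subsection{Regular orthogonal matroids}

Let $M$ be regular, and let $L\subseteq\RR^{E\cup E^*}$ be the span of its signed circuits. The form $\langle\cdot,\cdot\rangle$ vanishes on $L$. If $(B,C)$ is a conflict, then
\begin{equation}\label{eq:relation}
\sigma(\ul C)+\sum_{x\in\ul C\setminus B}\sigma(C(B,x))=0.
\end{equation}
Indeed, the left side lies in $L$ and is supported on $B$, and pairing it with the fundamental circuits of $B$ shows that each coordinate is zero. Thus a conflict of order $k$ gives $k+1$ chosen circuits with sum zero. In particular, acyclic signatures have no conflicts.

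\begin{lemma}\label{lem:noseven}
A rainbow code of length $7$ does not define a regular oriented orthogonal matroid.
\end{lemma}

\begin{proof}
Suppose that it does. For $v\in L$, define $v^\pm\in\RR^7$ by $v^\pm(e)=v(e)\pm v(e^*)$. Since $\langle v,v\rangle=0$, these two vectors have equal length. So $v^+\mapsto v^-$ is a well-defined linear isometry $Q$, and it sends $s$ to $(t_is_i)_i$ for every word $(t,s)$.

By \eqref{eq:values}, the $64$ vectors $s$ are pairwise at Hamming distance at least two, so they form a parity class. Together with their negatives they are all the vertices of the cube. Hence $Q$ is a symmetry of the cube, that is, a signed permutation. Let $\tau$ be its underlying permutation. Consider two words whose $s$-parts differ exactly on $\{i,j\}$. Their type vectors differ exactly on $\tau\{i,j\}$, and \eqref{eq:values} says that these two sets intersect and are unequal. So $|\{i,j\}\cap\tau\{i,j\}|=1$ for all $i\ne j$. Then $\tau$ has at most one fixed point. Taking $i$ not fixed, and $j$ not fixed and outside $\{i,\tau i,\tau^{-1}i\}$, gives a contradiction.
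\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The parenthetical assertion follows from \eqref{eq:relation}. The hypothesis and Lemma~\ref{lem:noseven} exclude all critical minors, so $\hat\beta$ is a bijection onto $\cX(M)$. Since $|\cG(M)|=|\cB(M)|$ by \cite{BDK}, it remains to show that a reversal class contains at most one compatible orientation. We argue as in \cite{BBY}.

Given $\cO$, let $v\in L$ be the sum of the signed circuits conforming to $\cO$. By Lemma~\ref{lem:farkas} and orthogonality, $v$ has a transversal $T$ as its support, and its signs are those of $\cO$. The existence of such a vector forces any circuit $C$ conforming to $\cO$ to lie in $T$, because $\langle v,C\rangle=0$. For large $K$, the vector $v-KC$ has support $T$ and the signs of the orientation obtained by reversing $C$. So every sequence of reversals starting at $\cO$ takes place inside $T$.

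If $\cO'\ne\cO$ is equivalent to $\cO$, then $\frac12(\cO-\cO')|_T$ is therefore a nonzero sum of signed circuits supported in $T$. The signed circuits supported in $T$ are those of a regular matroid \cite[\S2.2]{BDK}, and a nonzero vector in the circuit lattice of a regular matroid has a sign-conformal circuit \cite[Lemma 4.1.1]{BBY}. So some $C$ conforms to $\cO$ while $-C$ conforms to $\cO'$. One of $\pm C$ is rejected.
\end{proof}

\subsection{A converse for regular matroids}

We now use ordinary matroid notation, so that bases are subsets of $E$ of size $r$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $\sigma$ has no conflict of order $2$, the proof of Theorem~\ref{thm:matroids} shows that there is no conflict at all, and Theorem~\ref{thm:regular} applies.

For the converse, let $\Pi$ be the orthogonal projection of $\RR^E$ onto the cocircuit space, and put
\[
q(\cO)=\|\Pi\cO\|^2=|E|-\|\cO-\Pi\cO\|^2.
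\]
The first expression is unchanged by circuit reversals and the second by cocircuit reversals. So $q$ is a function on $\cG(M)$. We have
\[
\sum_Bq(\cO(B))=r\,|\cB(M)|+2\sum_B\sum_{\{e,f\}}\Pi_{ef}\,\cO(B)(e)\,\cO(B)(f),
\]
where $\{e,f\}$ runs over two-element subsets of $E$. Group the terms of the double sum according to $U=B\triangle\{e,f\}$.

If $U$ is a basis, then the terms for $(B,\{e,f\})$ and $(U,\{e,f\})$ cancel. They involve the same circuit and the same cocircuit, which are orthogonal and meet in $\{e,f\}$.

If $|U|=r$ and $U$ is not a basis, then $U$ contains a unique circuit $C$ and avoids a unique cocircuit $D$. The terms are indexed by $C\times D$, and their sum is $\Pi\sigma(C)\cdot\sigma^*(D)=0$.

If $|U|=r-2$, the terms depend only on $\sigma^*$.

If $|U|=r+2$, then $U$ is spanning and has nullity $2$. By regularity there are two possibilities. If $U$ contains just two circuits $C,C'$, they are disjoint and the terms sum to $\Pi\sigma(C)\cdot\sigma(C')=0$. Otherwise the signed circuits in $U$ are the differences $u_i-u_k$ of three sign vectors $u_1,u_2,u_3$ with disjoint, nonempty, independent supports. These vectors have a common nonzero projection $u_U=\Pi u_i$. Write the chosen circuits as $\epsilon_{ik}(u_i-u_k)$, with $\epsilon_{ki}=-\epsilon_{ik}$. The terms sum to
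\[
\|u_U\|^2\,(\epsilon_{13}\epsilon_{23}+\epsilon_{12}\epsilon_{32}+\epsilon_{21}\epsilon_{31}).
\]
The bracket is $-3$ if the three chosen circuits sum to zero, in which case we call $U$ {\em cyclic}, and it is $1$ otherwise.

Compare $\sigma$ with an acyclic circuit signature, keeping $\sigma^*$ fixed. For the acyclic signature there is no cyclic $U$, and $\beta$ is a bijection. Hence for $\sigma$,
\[
\sum_Bq(\cO(B))=\sum_{[\cO]\in\cG(M)}q(\cO)-8\sum_{U\text{ cyclic}}\|u_U\|^2.
\]
If $\beta$ is a bijection, there is thus no cyclic $U$. By \eqref{eq:relation}, a conflict $(B,C)$ of order $2$ would make $B\cup\ul C$ cyclic.
\end{proof}

Conversely, the relation among the three circuits of a cyclic $U$ gives a conflict of order $2$ with any basis contained in $U$. In a graph these circuits form a theta subgraph, and every theta subgraph extends to such a set $U$. So Theorem~\ref{thm:graphs} follows.

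\begin{example}\label{ex:exotic}
Let $G$ have edges $a,a':u\to v$, $b:u\to w$ and $c:w\to v$. Choose the cycles
\[
a-a',\qquad a'-b-c,\qquad b+c-a
\]
and the bonds
\[
a+a'+b,\qquad c-b,\qquad-a-a'-c.
\]
Both triples sum to zero, and both signatures have conflicts. The residue of $2\cO(a)+2\cO(a')+\cO(b)+\cO(c)$ modulo $5$ is invariant under reversals. On $\cO(T)$, for the five spanning trees $T=ab,\ a'b,\ ac,\ a'c,\ bc$, it takes the values $1,3,2,4,0$. Thus $\beta$ is a bijection onto $\cG(G)$, although by Theorem~\ref{thm:matroids} there are fewer than five compatible orientations.
\end{example}

\end{document}
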